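\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ctw}{\mathbf{cw}}
\newcommand{\width}{\mathtt{width}}
\newcommand{\flow}{\mathtt{flow}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\begin{document}

\title{\bf\Large Cutwidth: a short proof that obstructions are small}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A graph has cutwidth at most $k$ if its vertices can be placed on a line so that at most $k$ edges pass over each gap.
Giannopoulou, Pilipczuk, Raymond, Thilikos, and Wrochna proved that the minimal immersion obstructions for this property have $2^{O(k^3\log k)}$ vertices and edges.
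We give a short proof of their theorem which needs neither a classification of partial layouts into types nor linked orderings.
The proof also lowers the bound to $2^{O(k)}$, which is optimal up to the constant in the exponent.
\end{abstract}

\section{Introduction}

Place the vertices of a graph on a line, and count the edges passing over each gap between two consecutive vertices.
The largest count is the \emph{width} of the ordering, and the smallest width of an ordering is the \emph{cutwidth} of the graph.
Background and applications can be found in the survey of D\'iaz, Petit, and Serna~\cite{DPS}.

Cutwidth does not increase when we pass to an immersed graph.
Hence the graphs of cutwidth at most $k$ are characterized by their \emph{obstructions}, the immersion-minimal graphs of larger cutwidth.
By a theorem of Robertson and Seymour~\cite{RS} there are finitely many obstructions for each $k$, but that theorem does not say how large they are.

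For the related parameter pathwidth, Lagergren~\cite{Lag} bounded the size of the minor obstructions by $2^{O(k^4)}$.
Giannopoulou, Pilipczuk, Raymond, Thilikos, and Wrochna~\cite{GPRTW} adapted his strategy to cutwidth and obtained the bound $2^{O(k^3\log k)}$; we know of no later improvement or simplification.
They also point out that a construction of Govindan and Ramachandramurthi~\cite{GR} yields obstructions with $(3^{k-5}-1)/2$ vertices.
Kant\'e, Kim, Kwon, and Oum~\cite{KKKO} used the same strategy for linear rank-width and for the path-width of matroids representable over a finite field, with doubly exponential bounds.
For the branch-width of matroids, in contrast, Geelen, Gerards, Robertson, and Whittle~\cite{GGRW} proved a bound of the form $2^{O(k)}$.

\subsection{Results on obstructions.}
We prove the main theorem of~\cite{GPRTW} in the following stronger form.

\begin{theorem}\label{thm:main}
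Let $k\geq 0$ be an integer and let $G$ be a graph whose cutwidth exceeds $k$.
Assume that all graphs that are strongly immersed in $G$ and have fewer vertices or fewer edges than $G$ have cutwidth at most $k$.
Then $|V(G)|<187^{3k+4}$ and $|E(G)|<(k+1)\cdot 187^{3k+4}$.
\end{theorem}

\noindent Every strong immersion is an immersion, so the theorem covers the obstructions for both relations.
Together with the construction of~\cite{GR}, it shows that the largest obstruction has size $2^{\Theta(k)}$.

As in~\cite{Lag,GPRTW}, the plan is to find nested minimum cuts in a large graph and to replace the part between two of them by disjoint paths.
The difficulty is to show that the cutwidth does not drop.
In~\cite{GPRTW}, a block-swapping argument related to the typical sequences of Bodlaender and Kloks~\cite{BK} limits how the two sides of a cut need to interleave.
The interleavings are encoded by bucket interfaces, for which a replacement theorem and monotonicity under immersions are proved.
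Linked orderings and a lemma on words then give two cuts with the same set of interfaces.

We avoid interleavings altogether, by finding a part of the graph that can be laid out \emph{in one block}.
We call such a part a \emph{tube}.
It is a chain of six pieces, each of which is as hard to lay out as the whole chain.
The proof consists of two lemmas.
In Section~\ref{sec:tubes} we remove one piece of a tube and take an optimum ordering of the smaller graph; where a suitable remaining piece is widest, there is room for the entire tube.
In Section~\ref{sec:strips} we find a tube in every large graph by one extremal choice.

The tools are classical.
Rearranging a decomposition by submodularity is a standard technique, used for instance to obtain linked decompositions~\cite{GGW,GPRTW}.
Our extremal choice is a relative of the lemma on words in~\cite{GPRTW}.
We also borrow the moving-knife procedure of Dubins and Spanier~\cite{DS}.
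The only results used without proof are the three elementary facts stated in Section~\ref{sec:prelims}.

\section{Preliminaries}\label{sec:prelims}

We write $[r]=\{1,\ldots,r\}$, and $\sd$ denotes symmetric difference.
We need the smallest nontrivial case of the Erd\H{o}s--Szekeres theorem~\cite{ES}: every sequence of five distinct numbers has a monotone subsequence of length three.

\paragraph{Graphs.}
Graphs are finite, undirected, and loopless, and parallel edges are allowed.
For $X\subseteq V(G)$, let $\partial_G X$ be the set of edges with exactly one end in $X$, and let $\delta_G(X)=|\partial_G X|$.
Without a subscript, these symbols refer to the graph named $G$.
Note that $\partial(X\sd Y)=\partial X\sd\partial Y$.

An \emph{$s$--$t$ cut} is a vertex set $X$ with $s\in X$ and $t\notin X$, and its \emph{value} is $\delta(X)$.
Menger's theorem states that the minimum value of an $s$--$t$ cut equals the maximum number of edge-disjoint $s$--$t$ paths.
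The function $\delta$ is submodular: $\delta(X\cup A)+\delta(X\cap A)\leq\delta(X)+\delta(A)$.
Applying this to $X$ and to its complement gives the following.

\begin{observation}\label{obs:uncross}
If $\delta(A\cap X)\geq\delta(A)$, then $\delta(X\cup A)\leq\delta(X)$.
If $\delta(A\setminus X)\geq\delta(A)$, then $\delta(X\setminus A)\leq\delta(X)$.
\end{observation}

\paragraph{Cutwidth.}
An \emph{interval} of an ordering is a nonempty set of consecutive elements.
It is a \emph{prefix} if it contains the first element, and a \emph{suffix} if it contains the last one.
The \emph{width} of an ordering of $V(G)$ is the maximum of $\delta(X)$ over its prefixes $X$, or equivalently over its suffixes.
The \emph{cutwidth} $\ctw(G)$ is the least width of such an ordering.

\paragraph{Immersions.}
A graph $G'$ is \emph{immersed} in $G$ if its vertices can be mapped injectively to vertices of $G$, and its edges to edge-disjoint paths of $G$ joining the images of their ends.
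It is \emph{strongly immersed} if this can be done so that no image of a vertex is an inner vertex of one of the paths.

\section{Tubes}\label{sec:tubes}

In this section we define the configuration that an obstruction cannot contain.

\begin{definition}\label{def:tube}
A \emph{tube} in $G$, with integer parameters $h\geq 1$ and $q,w\geq 0$, is a set $T\subseteq V(G)$ partitioned into \emph{pieces} $T_1,\ldots,T_6$ of at least $5h$ vertices each, together with pairwise disjoint sets $E_0,\ldots,E_6$ of $q$ edges each, such that the following hold for all $i\in[6]$.
\begin{itemize}
\item[{\bf T1}] We have $\partial T_i=E_{i-1}\cup E_i$. There are $q$ edge-disjoint paths, each with its first edge in $E_{i-1}$, its last edge in $E_i$, and its inner vertices in $T_i$.
\item[{\bf T2}] Every $Y\subseteq T$ with $|Y|\geq h$ satisfies $\delta(Y)\geq 2q$.
\item[{\bf T3}] In some ordering of $T$, every prefix $Z$ satisfies $|E_0\sd\partial Z|\leq w$.
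\item[{\bf T4}] In every ordering of $T_i$, every interval of $h$ vertices contains the last vertex of a prefix $Z$ with $|E_{i-1}\sd\partial Z|\geq w$.
\end{itemize}
\end{definition}

Put $U=V(G)\setminus T$.
By {\bf T1}, the edges of $E_i$ join $T_i$ to $T_{i+1}$, where $T_0$ and $T_7$ stand for $U$, and every other edge lies inside a piece or inside $U$; see Figure~\ref{fig:tube}.
The quantity $|E_0\sd\partial Z|$ counts the edges over the gap after $Z$ when $T$ is drawn alone, with $E_0$ arriving from the far left and $E_6$ leaving to the far right.
Thus {\bf T3} says that the whole tube fits in width $w$, while {\bf T4} says that each piece needs width $w$ again and again, however it is ordered.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[piece/.style={draw,rounded corners,minimum size=8mm,fill=blue!12}]
\foreach \i in {1,...,6} \node[piece] (t\i) at (1.8*\i,0) {$T_{\i}$};
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6} \draw[very thick] (t\i) -- node[above] {$E_{\i}$} (t\j);
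\node[draw,rounded corners,minimum width=4cm,minimum height=7mm,fill=gray!15] (u) at (6.3,-1.3) {$U$};
\draw[very thick,rounded corners] (u.west) -| node[pos=0.25,above] {$E_0$} (t1.south);
\draw[very thick,rounded corners] (u.east) -| node[pos=0.25,above] {$E_6$} (t6.south);
\end{tikzpicture}
\caption{A tube. Each thick line stands for $q$ edges.}
\label{fig:tube}
\end{figure}

\begin{lemma}\label{lem:shorten}
If $G$ has a tube, then some graph $G'$ strongly immersed in $G$ satisfies $|V(G')|<|V(G)|$ and $\ctw(G')\geq\ctw(G)$.
\end{lemma}

\begin{proof}
Obtain $G'$ from $G$ by deleting $T_6$ and, for each of the $q$ paths through $T_6$ given by {\bf T1}, adding an edge between its ends.
Then $G'$ is strongly immersed in $G$ and has fewer vertices.
Let $\sigma$ be an ordering of $V(G')$ of width $k=\ctw(G')$.
We shall construct an ordering of $V(G)$ of width at most $k$.

Write $\delta'=\delta_{G'}$.
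The vertices of $G'$ have the same degrees as in $G$, and each new edge joins $T_5$ to $U$. Hence
\begin{equation}\label{eq:same}
\delta'(X)=\delta(X)\quad\text{whenever $X\subseteq V(G')$ is disjoint from $U$ or from $T_5$.}
\end{equation}
Let $B$ be a union of one or more consecutive pieces among $T_1,\ldots,T_5$.
By~\eqref{eq:same} and {\bf T2}, we have $\delta'(Y)\geq 2q=\delta'(B)$ for all $Y\subseteq B$ with $|Y|\geq h$.
So Observation~\ref{obs:uncross} gives, for every $X\subseteq V(G')$,
\begin{equation}\label{eq:move}
\delta'(X\cup B)\leq\delta'(X)\ \text{ if } |B\cap X|\geq h,
\qquad
\delta'(X\setminus B)\leq\delta'(X)\ \text{ if } |B\setminus X|\geq h.
\end{equation}

\medskip\noindent\emph{Finding room.}
We serve the pieces $T_1,\ldots,T_5$ in five rounds.
In each round, cut off from what remains of $\sigma$ the shortest prefix that contains $h$ vertices of some unserved piece $T_i$.
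Call this set of $h$ vertices $Y_i$, and declare $T_i$ served.
A round uses at most $h$ vertices of any unserved piece, so all five rounds can be completed.
The sets $Y_1,\ldots,Y_5$ lie in disjoint intervals of $\sigma$.
By the Erd\H{o}s--Szekeres theorem, after reversing $\sigma$ if necessary, there are $a<b<c$ in $[5]$ such that $Y_a$ precedes $Y_b$ and $Y_b$ precedes $Y_c$.

The set $Y_b$ is an interval of the ordering that $\sigma$ induces on $T_b$.
By {\bf T4}, there is a prefix $X$ of $\sigma$ ending in $Y_b$ such that $Z_b=X\cap T_b$ satisfies $|E_{b-1}\sd\partial Z_b|\geq w$.
Note that $X$ contains $Y_a$ and is disjoint from $Y_c$.
Thus~\eqref{eq:move} allows us to add $T_1\cup\dots\cup T_{b-1}$ to $X$, and then to remove $T_{b+1}\cup\dots\cup T_5$, without increasing $\delta'$.
With $W=X\cap U$, the resulting set is
\[
X^*=W\cup T_1\cup\dots\cup T_{b-1}\cup Z_b .
\]
It is disjoint from $T_5$, so $\delta(X^*)\leq k$ by~\eqref{eq:same}. Moreover,
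\[
\partial X^*=(\partial W\sd E_0)\sd(E_{b-1}\sd\partial Z_b).
\]
The edges in the first bracket have an end in $U$, and those in the second have an end in $T_b$.
As $2\leq b\leq 4$, no edge joins $U$ to $T_b$.
The two brackets are therefore disjoint, and
\begin{equation}\label{eq:room}
|\partial W\sd E_0|+w\leq k.
\end{equation}

\medskip\noindent\emph{Inserting the tube.}
Order $V(G)$ by listing first $W$ as in $\sigma$, then $T$ as in {\bf T3}, and finally $U\setminus W$ as in $\sigma$.
A prefix ending in $T$ has the form $W\cup Z$ with $Z$ a prefix of $T$. By {\bf T3} and~\eqref{eq:room},
\[
\delta(W\cup Z)=|\partial W\sd\partial Z|\leq|\partial W\sd E_0|+|E_0\sd\partial Z|\leq k .
\]
It remains to consider the prefixes contained in $W$ and the suffixes contained in $U\setminus W$.
Each of them has the form $Q\setminus B$, where $B=T_1\cup\dots\cup T_5$ and $Q$ is a prefix of $\sigma$ contained in $X$ or a suffix of $\sigma$ disjoint from $X$.
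Then $B\setminus Q$ contains $Y_c$ or $Y_a$, respectively.
By~\eqref{eq:same} and~\eqref{eq:move}, we get $\delta(Q\setminus B)=\delta'(Q\setminus B)\leq\delta'(Q)\leq k$.
\end{proof}

\section{Obstruction sizes and strips}\label{sec:strips}

We now show that every large graph of small cutwidth has a tube.
We look for it in a large vertex set that can be drawn with small width although many paths run through it.

An \emph{ordered graph} is a graph $H$ with a fixed ordering $\langle s,v_1,\ldots,v_p,t\rangle$ of its vertices.
We call $v_1,\ldots,v_p$ its \emph{inner vertices} and $p$ its \emph{length}.
Let $\width(H)$ be the width of the ordering, and let $\flow(H)$ be the minimum value of an $s$--$t$ cut.
Since $\flow(H)\leq\width(H)$, the \emph{potential}
\[
\varphi(H)=3\cdot\width(H)-\flow(H)
\]
is a non-negative integer.
For an interval $I$ of inner vertices, let $H|I$ be obtained by identifying all vertices before $I$ with $s$, identifying all vertices after $I$ with $t$, and deleting loops.
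The prefixes and $s$--$t$ cuts of $H|I$ correspond to prefixes and $s$--$t$ cuts of $H$ with the same values, so
\begin{equation}\label{eq:restrict}
\width(H|I)\leq\width(H)\qquad\text{and}\qquad\flow(H|I)\geq\flow(H).
\end{equation}

\begin{definition}
A \emph{strip} of $G$ is an ordered graph $H$ whose set $S$ of inner vertices is a subset of $V(G)$, such that $H[S]=G[S]$ and each vertex of $S$ has the same degree in $H$ as in $G$.
\end{definition}

In other words, each edge of $G$ leaving $S$ is redirected to $s$ or to $t$, and any number of edges may join $s$ to $t$.
We identify the redirected edges with the original ones, so that $\partial_HY=\partial Y$ for all $Y\subseteq S$.
If $H$ is a strip, then so is $H|I$.

\begin{lemma}\label{lem:find}
Every graph $G$ with at least $187^{3\ctw(G)+1}$ vertices has a tube.
\end{lemma}

\begin{proof}
Call a strip $H$ \emph{long} if its length is at least $187^{\varphi(H)+1}$.
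Adding isolated vertices $s$ and $t$ to an optimum ordering of $G$ gives a long strip.
Choose a long strip $H$ of minimum potential, let $S$ be its set of inner vertices, and put
\[
w=\width(H),\qquad q=\flow(H),\qquad m=187^{\varphi(H)},\qquad h=6m.
\]
Then $|S|\geq 187m$.
A strip of length at least $m$ and potential less than $\varphi(H)$ would be long. Hence
\begin{equation}\label{eq:ext}
\varphi(F)\geq 3w-q\quad\text{for every strip $F$ of length at least $m$.}
\end{equation}
By Menger's theorem, we can fix a family $\mathcal P$ of $q$ edge-disjoint $s$--$t$ paths in $H$.

\begin{claim}\label{clm:boundary}
Every $Y\subseteq S$ with $|Y|\geq h$ satisfies $\delta(Y)\geq 2q$.
\end{claim}

\begin{proof}
Let $j$ be the number of paths of $\mathcal P$ that avoid $Y$.
Each other path has a first and a last edge in $\partial Y$, and these are distinct.
Call the remaining edges of $\partial Y$ \emph{stray}, and let $r$ be their number.
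Then $\delta(Y)=2(q-j)+r$, so we must show that $r\geq 2j$.

Define a graph $K$ on $\{s\}\cup Y\cup\{t\}$, ordered as in $H$.
It has the edges of $H[Y]$ and, for each path of $\mathcal P$ meeting $Y$, an edge from $s$ to the first vertex of the path in $Y$ and an edge from its last vertex in $Y$ to $t$.
The edges of $K$ correspond to paths of $H$ with the same ends, which are edge-disjoint from each other and from the $j$ paths avoiding $Y$.
So $\delta_K(X\cap V(K))+j\leq\delta_H(X)$ for every $s$--$t$ cut $X$ of $H$, and hence $\width(K)\leq w-j$.
Each path of $\mathcal P$ uses an even number of stray edges, and a path that meets $Y$ and uses none gives an $s$--$t$ path of $K$.
Hence $\flow(K)\geq q-j-r/2$.

Split $Y$ into six intervals of $K$ with at least $m$ vertices each.
One of them, say $I$, is incident with at most $r/6$ stray edges.
Add these edges to $K|I$, redirected to $t$.
This restores the degrees of the vertices of $I$, so the result is a strip $F$ of length at least $m$.
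By~\eqref{eq:ext} and~\eqref{eq:restrict},
\[
3w-q\leq\varphi(F)\leq 3\Bigl(w-j+\frac r6\Bigr)-\Bigl(q-j-\frac r2\Bigr)=3w-q+r-2j .
\]
Thus $r\geq 2j$.
\cqed\end{proof}

As $187=7+6\cdot 30$, we can choose disjoint intervals $I_0,J_1,I_1,\ldots,J_6,I_6$ of $S$, in this order, with $|I_i|=m$ and $|J_i|=30m=5h$.
The strip $H|I_i$ has width at most $w$, so by~\eqref{eq:ext} its flow is at most $q$.
Hence $H$ has a minimum $s$--$t$ cut $A_i$ that contains all vertices before $I_i$ and none after $I_i$.
Clearly $A_0\subseteq\dots\subseteq A_6$. Put
\[
E_i=\partial_HA_i,\qquad T_i=A_i\setminus A_{i-1}\supseteq J_i,\qquad T=A_6\setminus A_0\subseteq S .
\]
For $i<j$, Claim~\ref{clm:boundary} gives $|E_i\sd E_j|=\delta(A_j\setminus A_i)\geq 2q$.
So the sets $E_0,\ldots,E_6$, which have $q$ edges each, are pairwise disjoint.
We check the four conditions of Definition~\ref{def:tube}.

\medskip\noindent{\bf T1.}
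We have $\partial T_i=E_{i-1}\sd E_i=E_{i-1}\cup E_i$; in particular, these are edges of $G$.
Each of the $q$ paths of $\mathcal P$ contains exactly one edge of each $E_i$, so it never returns to $A_i$ after leaving it.
The subpaths from the edges of $E_{i-1}$ to the edges of $E_i$ are as required.

\medskip\noindent{\bf T2.}
This follows from Claim~\ref{clm:boundary}, as $T\subseteq S$.

\medskip\noindent{\bf T3.}
Order $T$ as in $H$.
A prefix $Z$ of $T$ equals $X\cap T$ for a prefix $X$ of $H$ with $t\notin X$.
Since $A_0$ and $A_6$ are minimum $s$--$t$ cuts, Observation~\ref{obs:uncross} allows us to add $A_0$ to $X$, and then to remove $V(H)\setminus A_6$, without increasing $\delta_H$.
The resulting set is $A_0\cup Z$, so $|E_0\sd\partial Z|=\delta_H(A_0\cup Z)\leq\delta_H(X)\leq w$.

\medskip\noindent{\bf T4.}
An ordering of $T_i$ defines a strip $F$ in which $E_{i-1}$ is redirected to $s$, $E_i$ is redirected to $t$, and no edge joins $s$ to $t$.
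By {\bf T1}, $\flow(F)\geq q$.
Let $Y$ be an interval of $h$ vertices of $T_i$, and let $I$ be $Y$ without its first vertex.
The strip $F|I$ has length at least $m$ and flow at least $q$, so by~\eqref{eq:ext} its width is at least $w$.
This means that some prefix $Z$ of $T_i$ ending in $Y$ satisfies $|E_{i-1}\sd\partial Z|=\delta_F(\{s\}\cup Z)\geq w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G$ has an edge, and deleting it leaves a graph of cutwidth at most $k$.
Hence $\ctw(G)=k+1$.
By Lemma~\ref{lem:shorten} and the hypothesis, $G$ has no tube, so Lemma~\ref{lem:find} gives $|V(G)|<187^{3(k+1)+1}$.
Every edge leaves some prefix of an optimum ordering, and therefore $|E(G)|\leq(k+1)\cdot|V(G)|$.
\end{proof}

\section{Conclusions}

We have shown that every sufficiently large graph of given cutwidth contains a tube, and that a tube can be shortened without lowering the cutwidth.
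It follows that the obstructions for cutwidth at most $k$ have size $2^{O(k)}$.
We did not optimize the base of the exponential, and its true value remains open.

The bucket interfaces of~\cite{GPRTW} also underlie a linear-time fixed-parameter algorithm for cutwidth.
Our argument concerns only the size of obstructions and does not replace that algorithm.
It would be interesting to know whether an analogue of tubes can improve the bounds for pathwidth~\cite{Lag} or linear rank-width~\cite{KKKO}.

\end{document}
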